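\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{satz}{Theorem}
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{proposition}[satz]{Proposition}
\newtheorem{defi}[satz]{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{\tau_{\mu}}
\newcommand{\tho}{\tau_{h}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ball}[1]{\mathrm{B}_{#1}}
\newcommand{\Leins}{\mathrm{L}^{1}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bew}{\noindent\emph{Proof}: }
\newcommand{\ebew}{\hfill\rule{1.2ex}{1.2ex}\par\bigskip}
\newcommand{\absch}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip\noindent}

\begin{document}
\begin{center}
{\bf L-embedded Banach spaces and linear measure topologies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

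\begin{abstract}\noindent
By a theorem of Pfitzner every L-embedded Banach space carries an abstract
measure topology, for which its unit ball is closed and convexly compact.
We show that this topology is a vector topology exactly when the space is
reflexive or its unit ball is sequentially compact. Our main result is that
in general no vector topology can take its place: there is an L-embedded
quotient of $\Leins([0,1])$ whose unit ball is not closed and convexly compact
for any vector topology. This remains so after any renorming, and for every
separable Banach space which contains this quotient.
\end{abstract}

\absch{\S 1 Introduction}%
Pfitzner \cite[Th.\ 4]{Pf} proved that every L-embedded Banach space admits
an abstract measure topology $\tm$. (Definitions are recalled in \S 2.)
On bounded subsets of $\Leins([0,1])$ it is the topology of convergence in
measure. In general it satisfies the theorem of Buhvalov-Lozanovskii and makes
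the unit ball compact in a convex sense \cite[Th.\ 10, Cor.\ 9]{Pf}.
Its compatibility with the vector space structure was left open.
Addition is sequentially continuous in preduals of von Neumann algebras
\cite[\S 6]{Pf} and, by Peralta and Pfitzner \cite{PP}, in preduals of
JBW$^*$-triples. The general problems of sequential and of joint continuity are
recorded in \cite[\S 3]{PP}.

Since $\tm$ is sensitive to the choice of the norm, a space in which addition
is discontinuous would not settle the matter. One could still hope to renorm
the space, or to replace $\tm$ by a vector topology which does the same job,
as the $w^*$-topology does in the dual of an M-embedded space. So the natural
strong form of Pfitzner's theorem would be this: \emph{every L-embedded space
admits a vector topology for which its unit ball is closed and convexly
compact.}

Our main result, Theorem \ref{main}, disproves this statement. We construct a
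subspace $Y$ of $\Leins([0,1])$, with unit ball closed in measure, such that
the L-embedded space $X=\Leins/Y$ admits no such topology, and neither does any
separable Banach space containing an isomorphic copy of $X$. The topologies
excluded need not be locally convex, metrizable, weaker than the norm topology
or related to the L-projection. Moreover, addition fails to be sequentially
$\tm$-continuous in every L-embedded space which contains $X$ isomorphically,
and the only vector topology on $X$ weaker than $\tm$ is the indiscrete one.

On the positive side we determine when $\tm$ itself is linear.
It agrees on bounded sets with a vector topology if and only if addition is
sequentially continuous (Theorem \ref{mixed}). It is a vector topology if and
only if the space is reflexive or its unit ball is sequentially $\tm$-compact
(Theorem \ref{dicho}).

In the preparatory \S 3 we describe the $\tm$-neighbourhoods in bounded sets.
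The two positive results are proved in \S 4. The main theorem is stated in
\S 5, which also contains the combinatorial part of its proof. The space $Y$ is
constructed in \S 6 and the proof is completed in \S 7.

\absch{\S 2 Notation, Background}%
Scalars may be real or complex. We write $X'$ for the dual and $\ball{X}$ for
the closed unit ball of a Banach space $X$, and $\N=\{1,2,\ldots\}$.
Boundedness and diameters refer to the norm, and subspaces are norm closed.
A vector topology is any topology for which addition and multiplication by
scalars are jointly continuous. In a vector topology each neighbourhood $V$
of $0$ admits a \emph{subordinate sequence}, by which we mean balanced
neighbourhoods $V_n$ of $0$ with $V_1+\cdots+V_n\subset V$ for all $n$.

The space $X$ is \emph{L-embedded} if $X''=X\oplus_1X_s$ for a subspace $X_s$.
The corresponding projection onto $X$ is denoted by $P$. For these spaces see
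\cite[Ch.\ IV]{HWW}. A sequence $(x_n)$ of nonzero elements
\emph{spans $l^1$ asymptotically} if there is a null sequence $(\delta_n)$ in
$[0,1[$ such that
$\norm{\sum\beta_nx_n}\geq\sum(1-\delta_n)|\beta_n|\,\norm{x_n}$
for all finitely supported scalar sequences $(\beta_n)$.

The \emph{abstract measure topology} $\tm$ of an L-embedded space
\cite[Def.\ 3, Th.\ 4]{Pf} is determined as follows. A sequence $(x_n)$
converges to $x$ if and only if it is bounded and each subsequence of $(x_n-x)$
has a further subsequence which is norm null or spans $l^1$ asymptotically.
The closed sets are the sequentially closed ones. This topology is weaker than
the norm topology and invariant under translations and dilations.
We shall use three known facts.
\begin{description}
\item[(F1)] Every $\tm$-null sequence has a subsequence $(u_n)$ such that
$\lim\norm{u_n}$ exists and all $w^*$-accumulation points of $(u_n)$ lie in
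$X_s$ and have norm $\lim\norm{u_n}$.
(See \cite[Lem.\ 2]{Pf}. For the norm, use a functional in $\ball{X'}$ with the
values $(1-\delta_n)\norm{u_n}$ at $u_n$.)
\item[(F2)] A bounded sequence in $\Leins=\Leins([0,1])$ is $\tm$-null if and
only if it tends to $0$ in measure \cite[Lem.\ 5(f)]{Pf}.
\item[(F3)] If $Y\subset\Leins$ is a subspace and $\ball{Y}$ is closed in
measure, then $Y^{\bot\bot}=Y\oplus_1(Y^{\bot\bot}\cap\Leins_s)$.
Consequently $X=\Leins/Y$ is L-embedded and the quotient map $Q$ satisfies
$Q''(\Leins_s)=X_s$ \cite[IV.3.5, IV.1.2, IV.1.3]{HWW}.
\end{description}

\absch{\S 3 The measure topology on bounded sets}%
For $x,u$ in a Banach space $X$ put
$$\Delta_x(u)=\norm{x}+\norm{u}-\norm{x+u}.$$
This expression is $2$-Lipschitz in $x$. The triangle inequality gives
\begin{equation}\label{delta}
0\leq\Delta_x(u)\leq2\norm{u},\qquad
\Delta_{\beta x}(\beta u)=|\beta|\Delta_x(u),\qquad
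\Delta_x(tu)\leq\Delta_x(u)\quad(0\leq t\leq1).
\end{equation}
Let $\tho$ be the weakest topology on $X$ for which all the functions
$y\mapsto\norm{y-a}-\norm{y-b}$, $a,b\in X$, are continuous. It is the topology
induced by Gromov's horofunction embedding (cf.\ \cite{Gu}), and its normalized
null sequences are the L-orthogonal sequences of \cite{AMR}.
It is translation invariant, completely regular and Hausdorff. A net
$(u_\alpha)$ is $\tho$-null if and only if $\Delta_x(u_\alpha)\to0$ for all $x$.
Hence the sets
$$U(F,\eps)=\{u\mid\Delta_x(u)\leq\eps\mbox{ for all }x\in F\},
\qquad F\mbox{ norm compact and balanced},\ \eps>0,$$
form a base ${\cal U}$ of $\tho$-neighbourhoods of $0$. They are $\tho$-closed.
By (\ref{delta}) they are balanced, and $U(F,\eps)\supset\frac{\eps}{2}\ball{X}$.

The next lemma is a form of the extraction argument, due to Godefroy, which is
used throughout \cite{Pf}.

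\begin{lemma}\label{extract}
If $(u_\alpha)$ is a bounded $\tho$-null net in a Banach space, there are
indices $\alpha_n$ such that $(u_{\alpha_n})$ is norm null or spans $l^1$
asymptotically. For two such nets on the same directed set one can use the
same indices.
\end{lemma}
\bew Passing to a subnet we suppose that $\norm{u_\alpha}$ converges. If the
limit is $0$ we require $\norm{u_{\alpha_n}}\leq1/n$. Otherwise we may suppose
$0<m\leq\norm{u_\alpha}\leq R$ for all $\alpha$.

Let $G$ be a finite dimensional subspace and $\eps>0$. For large $\alpha$ the
element $u=u_\alpha$ lies in $U(R\ball{G},\eps m)$. Let $x\in G$. If
$\norm{x}\leq R$ then $\Delta_x(u)\leq\eps\norm{u}$. If $t=\norm{x}/R>1$ then
$\Delta_x(u)\leq\Delta_x(tu)=t\Delta_{x/t}(u)\leq\eps\norm{x}$.
By homogeneity,
$$\norm{x+\beta u}\geq(1-\eps)(\norm{x}+|\beta|\,\norm{u})
\qquad\mbox{for all }x\in G\mbox{ and all scalars }\beta.$$
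Choose $\alpha_n$ in this way with $\eps=2^{-n}$ and with $G$ the span of the
preceding terms. Then $(u_{\alpha_n})$ spans $l^1$ asymptotically, with
$1-\delta_n=\prod_{j\geq n}(1-2^{-j})$. At each step all sufficiently large
indices are admissible, which gives the last assertion.\ebew

\begin{proposition}\label{basic}
Let $X$ be L-embedded.
\begin{description}
\item{(a)} $\tho$ is weaker than $\tm$, and each point of the $\tho$-closure of a
bounded set $A$ is the $\tm$-limit of a sequence in $A$. In particular the two
topologies coincide on bounded sets.
\item{(b)} $\ball{X}$ is $\tm$-closed. Every nonempty bounded set has nonempty
relatively $\tm$-open subsets of arbitrarily small diameter.
\item{(c)} If $C\subset X$ is bounded and convex then
$P\,\overline{C}^{w^*}\subset\overline{C}^{\tm}$.
\item{(d)} If $X$ is separable then $(\ball{X},\tm)$ is a Polish space.
\end{description}
\end{proposition}
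\bew (a) Let $(u_n)$ be as in (F1). By the $w^*$-lower semicontinuity of the
norm, $\liminf\norm{x+u_n}\geq\norm{x}+\lim\norm{u_n}$, so
$\Delta_x(u_n)\to0$. Arguing with subsequences we see that $\tm$-convergent
sequences are $\tho$-convergent to the same limit. Hence $\tho$-closed sets are
$\tm$-closed. The second assertion follows from Lemma \ref{extract}.

(b) The norm is $\tho$-lower semicontinuous because
$\norm{x+u}\geq\norm{x}-\Delta_x(u)$. Given $A$ and $\eps>0$, take $x\in A$ with
$\norm{x}>\sup_{y\in A}\norm{y}-\eps$. On the relatively open set
$\{y\in A\mid\Delta_x(y-x)<\eps\}$ we have
$\norm{y-x}<\norm{y}-\norm{x}+\eps<2\eps$.

(c) This is essentially \cite[Lem.\ 8]{Pf}; here is a short proof. Let
$x''=x+x_s\in\overline{C}^{w^*}$ and let $W$ be a convex $w^*$-neighbourhood of
$x''$. The convex sets $C\cap W$ and $x+\norm{x_s}\ball{X}$ both have $x''$ in
their $w^*$-closure, so their distance is $0$ by the Hahn-Banach theorem.
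Thus there is a net $(y_\alpha)$ in $C$ with $w^*$-limit $x''$ and
$\limsup\norm{y_\alpha-x}\leq\norm{x_s}$. For $a\in X$ we have
$\liminf\norm{a+y_\alpha-x}\geq\norm{a}+\norm{x_s}$, whence
$\Delta_a(y_\alpha-x)\to0$. Now apply (a).

(d) In the definition of $\tho$ one may restrict $a,b$ to a countable dense
set, so the ball is separable and metrizable. By Choquet's theorem
\cite[8.18]{Ke} it suffices that the second player wins the strong Choquet game
on $\ball{X}$. He answers a point $x_n$ in an open set $O_n$ by an open
neighbourhood of $x_n$ whose closure lies in $O_n$ and on which
$\Delta_{x_n}(\,\cdot-x_n)<2^{-n}$. Then
$\norm{x_{n+1}-x_n}<\norm{x_{n+1}}-\norm{x_n}+2^{-n}$. So $(x_n)$ converges in
norm, and its limit lies in all $O_n$.\ebew

\absch{\S 4 When is the measure topology linear?}%
The topology $\gamma$ constructed in the next proof is modelled on Wiweger's
mixed topology \cite{Wi}.

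\begin{satz}\label{mixed}
For an L-embedded space $X$ the following assertions are equivalent.
\begin{description}
\item{(i)} The sum of two $\tm$-null sequences is $\tm$-null, that is, addition
is sequentially $\tm$-continuous.
\item{(ii)} There is a vector topology $\gamma$ on $X$ which coincides with
$\tm$ on bounded sets.
\end{description}
\end{satz}
\bew (ii)$\Rightarrow$(i) holds because $\tm$-convergent sequences are bounded.

(i)$\Rightarrow$(ii): Write $B=\ball{X}$. For each $U\in{\cal U}$ and $R>0$
there is $U'\in{\cal U}$ with
\begin{equation}\label{half}
(U'\cap RB)+(U'\cap RB)\subset U.
\end{equation}
Otherwise there would be two $\tho$-null nets in $RB$ whose sum stays outside
$U$. Lemma \ref{extract} would give two $\tm$-null sequences with the same
property, contrary to (i).

For each sequence $(U_j)$ in ${\cal U}$ set
\begin{equation}\label{wiw}
W=\bigcup_{n\in\N}\ \sum_{j=1}^{n}(U_j\cap jB).
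\end{equation}
These sets are balanced and absorbing and form a filter base. If $W'$ is built
from sets $U_j'\subset U_{2j-1}\cap U_{2j}$, then $W'+W'\subset W$. So they form
a base at $0$ of a vector topology $\gamma$. Since $W\supset U_j\cap jB$ for all
$j$, bounded $\tho$-null nets are $\gamma$-null.

Conversely let $U_0\in{\cal U}$ and $R>0$. Put $R_j=R+1+2+\cdots+j$ and use
(\ref{half}) to choose $U_j\in{\cal U}$ with
$(U_j\cap R_jB)+(U_j\cap R_jB)\subset U_{j-1}$. Suppose that
$w=u_1+\cdots+u_n$ with $u_j\in U_j\cap jB$ and $\norm{w}\leq R$. The remainders
$w_j=w-(u_1+\cdots+u_j)$ lie in $R_jB$. We have $w_n=0\in U_n$, and
$w_j\in U_j$ implies $w_{j-1}=u_j+w_j\in U_{j-1}$. Thus $w\in U_0$, that is,
$W\cap RB\subset U_0$. Hence bounded $\gamma$-null nets are $\tho$-null.
Translation invariance and Proposition \ref{basic}(a) give (ii).\ebew

By \cite{PP} the theorem applies to the preduals of all JBW$^*$-triples.

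Joint continuity of addition is much more restrictive. The proof of
(ii)$\Rightarrow$(iii) below follows a pattern known from inductive limits of
topological groups \cite{Ya}, and the converse imitates the proof of the
Banach-Dieudonn\'e theorem.

\begin{satz}\label{dicho}
For an L-embedded space $X$ the following assertions are equivalent.
\begin{description}
\item{(i)} $\tm$ is a vector topology.
\item{(ii)} Addition is jointly $\tm$-continuous.
\item{(iii)} $X$ is reflexive or $\ball{X}$ is sequentially $\tm$-compact.
\end{description}
\end{satz}
\bew (i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii): Suppose that (iii) fails. Since $X$ is not reflexive,
$X_s$ contains an element of norm one. It is the $w^*$-limit of a normalized
net in $X$, and this net is $\tho$-null. Lemma \ref{extract} yields a normalized
$\tm$-null sequence $(e_m)$. Let $(v_m)$ be a sequence in $\ball{X}$ without
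$\tm$-convergent subsequence, and set
$$A=\{ne_m+n^{-1}v_m\mid n\geq2,\ m\geq1\}.$$
Then $0\notin A$. A $\tm$-convergent sequence in $A$ is bounded, so it has a
subsequence along which $n$ is constant and $m$ is constant or strictly
increasing. In the latter case a subsequence of $(v_m)$ would converge by (ii).
Therefore $A$ is $\tm$-closed.

By (ii) there is a $\tm$-neighbourhood $O$ of $0$ such that $O+O$ misses $A$.
But $O$ contains $n^{-1}\ball{X}$ for some $n\geq2$, and for this $n$ it
contains $ne_m$ for large $m$. This is a contradiction.

(iii)$\Rightarrow$(i): A reflexive space contains no copy of $l^1$, so there
$\tm$ is the norm topology. Suppose that $B=\ball{X}$ is sequentially compact.
Let $(u_n)$, $(v_n)$ be $\tm$-null and let $a$ be the limit of a subsequence of
$(u_n+v_n)$. Along a further subsequence, (F1) applies to $(u_n)$, $(v_n)$ and
$(u_n+v_n-a)$ simultaneously. Taking $w^*$-limits along a free ultrafilter we
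get $a\in X_s$, so $a=0$. By sequential compactness $(u_n+v_n)$ is $\tm$-null.

Thus the vector topology $\gamma$ given by (\ref{wiw}) agrees with $\tm$ on
bounded sets. It is weaker than $\tm$ because $\tm$-convergent sequences are
$\gamma$-convergent. It remains to show that each $\tm$-open set $O\ni0$
contains a set of the form (\ref{wiw}).

Suppose that $C=\sum_{j<n}(U_j\cap jB)\subset O$, where $C=\{0\}$ if $n=1$.
The set $C$ is sequentially $\tm$-compact, being a finite sum of such sets.
Assume that $C+(U\cap nB)\not\subset O$ for all $U\in{\cal U}$. By Proposition
\ref{basic}(a) there are a $\tm$-null sequence $(u_m)$ and elements $c_m\in C$
with $c_m+u_m\notin O$. This is impossible, since a subsequence of $(c_m+u_m)$
converges to a point of $C$. So we can choose $U_n$ with
$C+(U_n\cap nB)\subset O$, and induction ends the proof.\ebew

\noindent Remark: It follows that $\tm$ is a vector topology on $l^1$. It is not
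one on $\Leins([0,1])$, because the Rademacher functions have no subsequence
converging in measure. In particular the continuity of addition in
\cite[\S 6]{Pf} has to be understood in the sequential sense, as it is in
\cite{PP}.

\absch{\S 5 Convex compactness in vector topologies}%
We use the countable version of a notion studied by \v{Z}itkovi\'c \cite{Zi}.

\begin{defi}
Let $\tau$ be a topology on a Banach space $Z$ for which $\ball{Z}$ is closed.
We call $\ball{Z}$ convexly compact if every decreasing sequence of nonempty
$\tau$-closed convex subsets of $\ball{Z}$ has nonempty intersection.
\end{defi}

The unit ball of an L-embedded space is closed and convexly compact for $\tm$.
Indeed, by Proposition \ref{basic} it suffices to apply $P$ to a common point of
the $w^*$-closures of the given sets. The following theorem shows that this
cannot in general be achieved with a vector topology.

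\begin{satz}\label{main}
There is a proper subspace $Y$ of $\Leins([0,1])$, with unit ball closed in
measure, such that the separable L-embedded space $X=\Leins([0,1])/Y$ has the
following properties.
\begin{description}
\item{(a)} If a separable Banach space $Z$ contains an isomorphic copy of $X$,
then there is no vector topology on $Z$ for which $\ball{Z}$ is closed and
convexly compact.
\item{(b)} If an L-embedded space $Z$ contains an isomorphic copy of $X$, then
addition is not sequentially continuous for the abstract measure topology
of $Z$.
\item{(c)} If $\tau$ is a vector topology on $X$ such that all $\tau$-closed
convex sets are $\tm$-closed, then $\tau$ is indiscrete. This applies in
particular if $\tau$ is weaker than $\tm$.
\end{description}
\end{satz}

A \emph{weight} is a finitely supported family $(\nu_n)$ of real numbers with
$\sum|\nu_n|=1$. For a vector topology $\tau$ on a Banach space we consider two
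properties.
\begin{description}
\item[(C)] $\bigcap_m\overline{\co}^{\,\tau}\{z_n\mid n\geq m\}\neq\emptyset$ for
every bounded sequence $(z_n)$.
\item[(S)] For every bounded sequence $(z_n)$ and every $\tau$-neighbourhood $V$
of $0$ there is a weight $(\nu_n)$ with $\sum\nu_nz_n\in V$.
\end{description}
If the unit ball is closed and convexly compact then (C) holds. Property (C)
implies (S): take half the difference of two convex combinations, with disjoint
sets of indices, which are sufficiently $\tau$-close to a point of the
intersection. Property (S) passes to subspaces and is preserved by isomorphisms.

\begin{lemma}\label{simult}
Suppose that $\tau$ has (S). Let $M$ be a finite set and let $(z_n^p)_n$,
$p\in M$, be bounded sequences. For every $\tau$-neighbourhood $V$ of $0$ and
every $N\in\N$ there is a weight $\nu$ supported in $\{n>N\}$ such that
$\sum_n\nu_nz_n^p\in V$ for all $p\in M$.
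\end{lemma}
\bew We use induction on the size of $M$, the empty set being trivial.
Fix $q\in M$ and a sequence $(V_m)$ subordinate to $V$. By the induction
hypothesis there are weights $\nu^1,\nu^2,\ldots$ with successive supports beyond
$N$ such that $\sum_n\nu_n^mz_n^p\in V_m$ for $p\neq q$. Property (S) gives a
weight $(\theta_m)$ with $\sum_m\theta_m\sum_n\nu_n^mz_n^q\in V$.
Then $\nu=\sum_m\theta_m\nu^m$ is as required.\ebew

In (S) the vectors have to be specified before the weight is known. We shall
need small sums in which each vector is adapted to its own coefficient. The next
lemma provides them. The coefficient is written approximately as a product of
$k$ factors, and the vector may be any sum of $k$ bounded terms of which the
$j$-th does not depend on the $j$-th factor.

Let $T_n$ be the finite set of integer multiples of $2^{-n}$ in $[-1,1]$.
For $t=(n_1,\ldots,n_k)\in\N^k$ put $T_t=T_{n_1}\times\cdots\times T_{n_k}$, and
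let
$$\Gamma_k=\{(t,a)\mid t\in\N^k,\ a\in T_t\},\qquad c(a)=a_1a_2\cdots a_k.$$

\begin{lemma}\label{guess}
Suppose that the vector topology $\tau$ on the Banach space $X$ has (S). Let $M$
be finite. For $1\leq j\leq k$ and $p\in M$ let $z_j^p:\Gamma_k\to X$ be a
bounded map such that $z_j^p(t,a)$ does not depend on the $j$-th coordinate of
$a$. Let $V$ be a $\tau$-neighbourhood of $0$ and $\eps>0$.
Then there are a weight $(\lambda_t)_{t\in\N^k}$ and points $a^t\in T_t$ such
that
$$|c(a^t)|\leq|\lambda_t|,\qquad\sum_t|\lambda_t-c(a^t)|\leq\eps,\qquad
\sum_t\lambda_tz_j^p(t,a^t)\in V\quad\mbox{for all }j,p.$$
\end{lemma}
\bew We use induction on $k$, for all $M$ at once. For $k=0$ the set $\Gamma_0$
is a singleton, the empty product $c$ equals $1$, and we take $\lambda=1$.

Let $k\geq1$ and write the elements of $\Gamma_k$ as $((t,n),(a,b))$ with
$(t,a)\in\Gamma_{k-1}$ and $b\in T_n$. Let $(V_n)$ be subordinate to $V$.
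For each $n$ apply the induction hypothesis, with $V_n$ and $\eps/2$, to the maps
$$(t,a)\mapsto z_j^p((t,n),(a,b)),\qquad j<k,\quad(p,b)\in M\times T_n.$$
We obtain a weight $(\lambda_t^n)_t$ and points $a^{t,n}\in T_t$ such that
\begin{equation}\label{allb}
\sum_t\lambda_t^nz_j^p((t,n),(a^{t,n},b))\in V_n
\qquad\mbox{for all }j<k,\ p\in M\mbox{ and all }b\in T_n.
\end{equation}
The vectors $v_n^p=\sum_t\lambda_t^nz_k^p((t,n),(a^{t,n},b))$ are uniformly
bounded and do not depend on $b$. Take $N$ with $2^{-N}\leq\eps/2$. By Lemma
\ref{simult} there is a weight $\nu$ supported in $\{n>N\}$ with
$\sum_n\nu_nv_n^p\in V$ for all $p$. Now choose $b_n\in T_n$ with
$|b_n|\leq|\nu_n|$ and $|\nu_n-b_n|\leq2^{-n}$, and set
$$\lambda_{(t,n)}=\nu_n\lambda_t^n,\qquad a^{(t,n)}=(a^{t,n},b_n).$$
This is a weight, and the first assertion is clear. The third holds for $j=k$
by the choice of $\nu$, and for $j<k$ by (\ref{allb}). Finally,
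$$\sum_{t,n}|\nu_n\lambda_t^n-b_nc(a^{t,n})|
\leq\sum_{n>N}|\nu_n-b_n|+\sum_n|b_n|\sum_t|\lambda_t^n-c(a^{t,n})|\leq\eps,$$
which is the second assertion.\ebew

\absch{\S 6 Construction of the subspace $Y$}%
Subspaces of $\Leins$ built from independent functions with high peaks go back
to Roberts and to Bourgain and Rosenthal \cite{BR1}; see also \cite{Ta, GKL}.
Here such functions will be indexed by the sets $\Gamma_k$.

Put $K_i=2^{i+1}$ and $k_i=K_i^8$ for $i\in\N$. Let $\Gamma^i=\Gamma_{k_i}$, and
let $\Gamma$ be the union of these pairwise disjoint sets. For
$e=(t,a)\in\Gamma^i$ and $j\leq k_i$, the \emph{line} $\ell_j(e)$ is the set of
all $(t,a')\in\Gamma^i$ such that $a'$ agrees with $a$ outside the $j$-th
coordinate. Lines are finite, and two different lines through $e$ have only $e$
in common. Let $\Lambda^i$ be the set of lines in $\Gamma^i$.

We work on a countable product $(\Omega,\Prob)$ of copies of $[0,1]$, which as a
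measure space is isomorphic to $[0,1]$, and write $\Leins=\Leins(\Omega)$. The
coordinates, which are independent and uniformly distributed, are the following:
one coordinate $\omega_0$ and, for each $i$, a group of coordinates
$$s_{t,m}\quad(t\in\N^{k_i},\ 1\leq m\leq K_i),\qquad
\omega_e\quad(e\in\Gamma^i).$$
For $i\geq0$ let ${\cal F}_i$ be the $\sigma$-algebra generated by $\omega_0$ and
the first $i$ groups. Let ${\cal G}$ be generated by all the $s_{t,m}$.
Convergence in measure is described by the subadditive functional
$d(g)=\E\min(1,|g|)$.

To all points $e$ and all lines $\ell$ we assign functions $\chi_e$, $\chi_\ell$
of $\omega_0$ which have norm one and pairwise disjoint supports contained in
$\{\omega_0>1/2\}$. We also fix a sequence $(f_i)$ in the unit sphere of $\Leins$
such that $f_i$ is ${\cal F}_{i-1}$-measurable and each point of the sphere is
the norm limit of a subsequence. This is possible because $\Leins$ is separable
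and $\bigcup_i\Leins({\cal F}_i)$ is dense.

For $e=(t,a)\in\Gamma^i$ we set, with $K=K_i$ and $c=c(a)$,
$$h_e=\frac{1}{Kc}\sum_{m=1}^{K}\ind_{\{s_{t,m}<|c|\}}\quad(h_e=0\mbox{ if }c=0),
\qquad\xi_e=1-K^2\,\ind_{\{\omega_e<K^{-2}\}}.$$
Then $\norm{h_e}\leq1$, $|ch_e|\leq1$, $\E\xi_e=0$, $\E\xi_e^2\leq K^2$ and
$\norm{\xi_e}\leq2$. We define $Y$ to be the closed linear span of the functions
\begin{equation}\label{ye}
y_e=f_ih_e\xi_e+\frac{1}{K_i}\Bigl(\chi_e+\sum_{j=1}^{k_i}\chi_{\ell_j(e)}\Bigr),
\qquad e\in\Gamma^i,\ i\in\N.
\end{equation}
The three factors $f_i$, $h_e$, $\xi_e$ are independent, so their product has
norm at most $2$.

For a finitely supported scalar function $r$ on $\Gamma$ write
$r(\ell)=\sum_{e\in\ell}r(e)$ and
$$y(r)=\sum_er(e)y_e=b(r)+\sum_if_iW_i(r),$$
where
$$W_i(r)=\sum_{e\in\Gamma^i}r(e)h_e\xi_e,\qquad
b(r)=\sum_i\frac1{K_i}\Bigl(\sum_{e\in\Gamma^i}r(e)\chi_e
+\sum_{\ell\in\Lambda^i}r(\ell)\chi_\ell\Bigr).$$
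We have $\norm{b(r)}=\sum_iR_i(r)/K_i$ with
$$R_i(r)=\sum_{e\in\Gamma^i}|r(e)|+\sum_{\ell\in\Lambda^i}|r(\ell)|.$$
Since the $\xi_e$ are centred, independent of each other and independent of
${\cal G}$,
\begin{equation}\label{var}
\E\bigl(|W_i(r)|^2\mid{\cal G}\bigr)\leq K_i^2\sum_{e\in\Gamma^i}|r(e)h_e|^2.
\end{equation}

\begin{lemma}\label{small}
If $r$ is finitely supported and $R_i(r)\leq K_i$, then $d(W_i(r))\leq2^{-i}$.
\end{lemma}
\bew Write $K=K_i$, $k=k_i$. For $e=(t,a)\in\Gamma^i$ and $j\leq k$ we have
$$|r(e)|\leq|r(\ell_j(e))|+\sum_{e'\in\ell_j(e)\setminus\{e\}}|r(e')|.$$
The sets $\ell_j(e)\setminus\{e\}$ are pairwise disjoint. Summing over $j$ we
see that $k|r(e)|$ is at most the contribution to $R_i(r)$ of the points and
lines in $\{t\}\times T_t$. So the numbers $\rho_t=\max_{a\in T_t}|r(t,a)|$,
$t\in\N^k$, satisfy
$$\sum_t\rho_t\leq K/k=K^{-7}.$$
Let $G\in{\cal G}$ be the event that $s_{t,m}\geq K^5\rho_t$ for all $t\in\N^k$
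and $m\leq K$. Its complement has probability at most
$K^6\sum_t\rho_t\leq1/K$. At a point of $G$ where $h_{(t,a)}\neq0$ we have
$|c(a)|>K^5\rho_t$. Hence $|r(e)h_e|\leq K^{-5}$ on $G$ for all $e\in\Gamma^i$.
By (\ref{var}),
$$\E\bigl(\ind_G|W_i(r)|^2\bigr)\leq K^{-3}\sum_{e\in\Gamma^i}\norm{r(e)h_e}
\leq K^{-2}.$$
Therefore $d(W_i(r))\leq2/K=2^{-i}$.\ebew

\begin{lemma}\label{sum}
If $r$ is finitely supported and $\norm{y(r)}\leq1$, then
$$\sum_i\frac{R_i(r)}{K_i}\leq1,\qquad d(f_iW_i(r))\leq2^{1-i}\quad(i\in\N),
\qquad\sum_i\norm{W_i(r)}\leq5.$$
\end{lemma}
\bew The function $W_i=W_i(r)$ is centred and independent of ${\cal F}_{i-1}$.
So $g_i=b(r)+\sum_{j\leq i}f_jW_j$ equals $\E(y(r)\mid{\cal F}_i)$ and has norm at
most one. For $i=0$ this is the first assertion. Lemma \ref{small} then gives
$d(W_i)\leq2^{-i}$.

For $\alpha,\beta,w\geq0$ one has
$\min(\alpha,\beta w)\leq(\alpha+\beta)\min(1,w)$. By independence it follows
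that
$$\E\min(|g|,|f_iW_i|)\leq2\,d(W_i)\leq2^{1-i}$$
for every ${\cal F}_{i-1}$-measurable $g$ with $\norm{g}\leq1$. The choice $g=1$
gives the second assertion. The choice $g=g_{i-1}$ and the scalar inequality
$|p+q|\geq|p|+|q|-2\min(|p|,|q|)$ give
$$\norm{g_i}\geq\norm{g_{i-1}}+\norm{W_i}-4\cdot2^{-i}.$$
Summation yields the third assertion.\ebew

\begin{proposition}\label{closed}
The unit ball of $Y$ is closed in measure.
\end{proposition}
\bew We first treat a special case.\smallskip

\noindent{\sc Claim}: If the $r_n$ have finite, pairwise disjoint supports,
$\sup\norm{y(r_n)}<\infty$ and $y(r_n)\to y$ in measure, then $y=0$.\smallskip

We may suppose that $\norm{y(r_n)}\leq1$ and $y(r_n)\to y$ almost everywhere.
By Lemma \ref{sum} the ${\cal G}$-measurable functions
$$\varphi_n=\sum_i\frac1{K_i}\sum_{e\in\Gamma^i}|r_n(e)h_e|$$
have norm at most one. By Koml\'os' theorem \cite{Ko} we may suppose, after
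passing to a subsequence, that their Ces\`aro means converge a.e.\ to a finite
limit. This implies $N^{-1}\max_{n\leq N}\varphi_n\to0$ a.e., hence
$$\psi_N=N^{-2}\sum_{n\leq N}\varphi_n^2\to0\quad\mbox{a.e.}$$
Put $\bar r_N=N^{-1}\sum_{n\leq N}r_n$. Then $\norm{y(\bar r_N)}\leq1$ and
$y(\bar r_N)\to y$ a.e. Since $\bar r_N\to0$ pointwise and lines are finite,
$b(\bar r_N)\to0$ a.e. By (\ref{var}) and the disjointness of the supports,
$\E(|W_i(\bar r_N)|^2\mid{\cal G})\leq K_i^4\psi_N$. Thus
$$d(W_i(\bar r_N))\leq\E\min(1,K_i^2\psi_N^{1/2})\to0,$$
and so $d(f_iW_i(\bar r_N))\to0$ for each fixed $i$. By Lemma \ref{sum} these
last numbers are dominated by $2^{1-i}$, so their sum over $i$ tends to $0$.
Therefore $y(\bar r_N)\to0$ in measure, which proves the {\sc Claim}.\smallskip

Now let $y$ lie in the closure in measure of $\ball{Y}$. There are finitely
supported $r_n$ with $\norm{y(r_n)}\leq1$ and $y(r_n)\to y$ in measure. By Lemma
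\ref{sum} we may suppose that $(r_n)$ converges pointwise to a function $r$ on
$\Gamma$. As lines are finite, Fatou's lemma gives $\sum_iR_i(r)/K_i\leq1$.
In particular the series defining $W_i(r)$ and the series
$y^i=\sum_{e\in\Gamma^i}r(e)y_e\in Y$ converge absolutely, and
$$\norm{y^i}\leq\norm{W_i(r)}+R_i(r)/K_i.$$
For finite $A\subset\Gamma^i$ the function $W_i(\ind_Ar_n)$ is the conditional
expectation of $W_i(r_n)$ with respect to ${\cal G}$ and the $\omega_e$,
$e\in A$. Hence $\norm{W_i(\ind_Ar)}\leq\liminf_n\norm{W_i(r_n)}$, and the same
bound holds for $\norm{W_i(r)}$. By Lemma \ref{sum} and Fatou's lemma
$\sum_i\norm{W_i(r)}\leq5$. Consequently $\sum_iy^i$ converges absolutely to an
element $\tilde y\in Y$.

Truncating $r$ we find finitely supported $q_n$ with $q_n\to r$ pointwise and
$y(q_n)\to\tilde y$ in norm. Then $r_n'=r_n-q_n$ tends to $0$ pointwise, and
$(y(r_n'))$ is bounded and tends to $y-\tilde y$ in measure. For each finite
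$A\subset\Gamma$ we have $\norm{y(\ind_Ar_n')}\to0$. So we can pass to a
subsequence and delete from each $r_n'$ its values on the supports of its
predecessors, changing $(y(r_n'))$ only by a norm null sequence.
The {\sc Claim} shows that $y=\tilde y\in Y$. Finally $\norm{y}\leq1$ by Fatou's
lemma.\ebew

\absch{\S 7 Proof of the main theorem}%
Let $X=\Leins/Y$, with quotient map $Q$. By Proposition \ref{closed} and (F3),
$X$ is L-embedded. The functional
$$I(g)=\E\bigl(\ind_{\{\omega_0<1/2\}}\,g\bigr)$$
vanishes on all $y_e$. So it induces a functional of norm one on $X$, again
denoted by $I$. In particular $Y\neq\Leins$.

\begin{lemma}\label{key}
Let $\tau$ be a vector topology on $X$ with (S), let $V_n$ be
$\tau$-neighbourhoods of $0$ and let $f\in\Leins$. Then there are $g_n\in\Leins$
such that
$$Qf-Qg_n\in V_n,\qquad\norm{g_n}\to\norm{f},\qquad I(g_n)\to I(f),$$
and such that $(Qg_n)$ has a $w^*$-accumulation point in $X_s$.
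\end{lemma}
\bew We may suppose $\norm{f}=1$. Fix for the moment $i$ and a neighbourhood $V$
of $0$, and write $K=K_i$, $k=k_i$. The maps
$$z_j:\Gamma^i\to X,\qquad z_j(e)=-K^{-1}Q\chi_{\ell_j(e)}\qquad(1\leq j\leq k)$$
satisfy the hypothesis of Lemma \ref{guess}. We apply that lemma with $\eps=1/K$
and with a neighbourhood whose $k$-fold sum lies in $V$. Put $e_t=(t,a^t)$,
$c_t=c(a^t)$ and
$$w=\sum_t\lambda_t\bigl(f_ih_{e_t}\xi_{e_t}+K^{-1}\chi_{e_t}\bigr).$$
Since $Qy_e=0$, formula (\ref{ye}) gives $Qw=\sum_j\sum_t\lambda_tz_j(e_t)\in V$.

On the other hand $\sum_tc_th_{e_t}\xi_{e_t}=v-u$, where
$$v=\frac1K\sum_t\sum_{m=1}^K\ind_{\{s_{t,m}<|c_t|\}},\qquad
u=K\sum_t\sum_{m=1}^K\ind_{\{s_{t,m}<|c_t|\}}\ind_{\{\omega_{e_t}<K^{-2}\}}.$$
These functions are nonnegative and independent of ${\cal F}_{i-1}$. Both have
expectation $\sum_t|c_t|\in[1-1/K,1]$. The variance of $v$ is at most $1/K$, and
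$\Prob(u\neq0)\leq1/K$. Hence
$$\norm{w-f_i(1-u)}\leq\frac1K+2\sum_t|\lambda_t-c_t|+\norm{v-1}
\leq\frac4K+\frac1{\sqrt K}.$$

Now choose $i_1<i_2<\cdots$ with $f_{i_n}\to f$ in norm. Let $w_n$, $u_n$ be the
functions obtained for $i=i_n$ and $V=V_n$, and set $g_n=f-w_n$. Then
$Qf-Qg_n\in V_n$ and $\norm{g_n-f_{i_n}u_n}\to0$. By independence
$$\norm{f_{i_n}u_n}=\E u_n\to1,\qquad I(f_{i_n}u_n)=I(f_{i_n})\,\E u_n\to I(f).$$
As $\Prob(u_n\neq0)\to0$, the sequence $(g_n)$ tends to $0$ in measure. By (F2)
and (F1) it has a $w^*$-accumulation point in $\Leins_s$, and (F3) ends the
proof.\ebew

\begin{lemma}\label{slice}
Let $\tau$ be a vector topology on $X$ with (S). Then every nonempty relatively
$\tau$-open subset of the nonempty bounded set
$$D=\{x\in X\mid\norm{x}<1,\ \mathrm{Re}\,I(x)>1/2\}$$
has diameter greater than $1/2$.
\end{lemma}
\bew Let $x\in D$ and let $V$ be a balanced $\tau$-neighbourhood of $0$. Write
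$x=Qf$ with $\norm{f}<1$ and apply Lemma \ref{key} with $V_n=V$. For large $n$ we
have $Qg_n\in D\cap(x+V)$. If $x_s\in X_s$ is a $w^*$-accumulation point of
$(Qg_n)$, then $\limsup\norm{Qg_n-x}\geq\norm{x_s-x}\geq\norm{x}>1/2$.\ebew

\noindent\emph{Proof} of Theorem \ref{main}:
(a) The argument is a convex variant of the use of Baire's theorem in the theory
of semi-embeddings \cite{BR2}. Let $J:X\to Z$ be an isomorphic embedding and
$A=JD$. Suppose that $\ball{Z}$ is closed and convexly compact for a vector
topology $\tau$. Then $\tau$ has (C), so the topology it induces on $X$ through
$J$ has (S). By Lemma \ref{slice} there is $\delta>0$ such that no nonempty
relatively $\tau$-open subset of $A$ is contained in a ball of radius $\delta$.
Cover $Z$ by closed balls $B_1,B_2,\ldots$ of radius $\delta$. They are
$\tau$-closed.

Starting with $x_0\in A$ and $V_0=Z$, we choose inductively points
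$$x_n\in\bigl(A\cap(x_{n-1}+V_{n-1})\bigr)\setminus B_n$$
and balanced $\tau$-open neighbourhoods $V_n$ of $0$ such that
$$V_n+V_n\subset V_{n-1},\qquad(x_n+V_n+V_n+V_n)\cap B_n=\emptyset.$$
Each element of $\co\{x_m\mid m\geq n\}$ is a finite sum
$x_n+\sum_{m\geq n}\theta_m(x_{m+1}-x_m)$ with $\theta_m\in[0,1]$, and so it lies
in $x_n+V_n+V_n$. Therefore the $\tau$-closure of this convex hull misses $B_n$.
The intersection of these closures is thus empty, which contradicts (C).

(b) Suppose that addition is sequentially continuous on $Z$, and let $\gamma$ be
the vector topology given by Theorem \ref{mixed}. By Proposition \ref{basic}(c),
applied to a $w^*$-accumulation point of a given bounded sequence, $\gamma$ has
(C) and hence (S). By Proposition \ref{basic}(b) the image of $D$ in $Z$ has
nonempty relatively $\gamma$-open subsets of arbitrarily small diameter. This
contradicts Lemma \ref{slice}.

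(c) The $\tau$-closure of a convex set is convex, hence $\tm$-closed. By
Proposition \ref{basic}(c),
\begin{equation}\label{BL}
P\,\overline{C}^{w^*}\subset\overline{C}^{\,\tau}
\qquad\mbox{for all bounded convex }C\subset X.
\end{equation}
So $\tau$ has (C) and (S). Let $x=Qf\in X$, let $V$ be a $\tau$-closed
neighbourhood of $0$ and let $(V_n)$ be subordinate to $V$. Take $(g_n)$ from
Lemma \ref{key} and put $C=\co\{Qg_n\mid n\in\N\}$. Then $x-C\subset V$. The
$w^*$-closure of $C$ meets $X_s$, so $0\in\overline{C}^{\,\tau}$ by (\ref{BL}).
Hence $x\in V$. This shows that $V=X$, that is, $\tau$ is indiscrete.\ebew

\noindent Remarks:\\
1. The theorem of Buhvalov-Lozanovskii, in the form given in \cite[Th.\ 10]{Pf},
says that a bounded convex set $C$ is $\tm$-closed exactly when
$P\,\overline{C}^{w^*}=C$. On our space $X$ no vector topology has this property,
for it would make $\ball{X}$ closed and convexly compact.\\
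2. None of the restrictions in Theorem \ref{main}(a) can be removed.
Separability of $Z$ is needed because $X$ embeds in $l^\infty$, whose unit ball
is $w^*$-compact. Closedness of the ball alone holds for the norm topology, and
(C) alone holds for the indiscrete topology. Linearity is needed because, by
Proposition \ref{basic}, $\ball{X}$ is closed, convexly compact and even Polish
for the translation invariant topology $\tm$.

\end{document}
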